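\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SK}{\mathscr{K}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathbf{R}}
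\newcommand{\lHom}{\mathscr{H}\kern-0.3em\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\title{Rank 2 sheaves on $\BP^3$ and Quot schemes via lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{c_3}$ be the moduli space of stable rank 2 sheaves on $\BP^3$ with $c_1=-1$, $c_2=1$ and $c_3=1-2n$. Almeida, Bignami, Jardim and Ricolfi identified $M_{c_3}$, as a scheme, with the relative Quot scheme of $n$ points of the universal sheaf over $M_1\cong\BP^3$. Their proof uses Bridgeland wall-crossing, good moduli spaces and Kuranishi theory. We give a short direct proof. A determinant line bundle on the Grassmannian of lines embeds any flat family of these sheaves in $\Omega_{\BP^3}(1)$, and the determinant of the cokernel then produces a flat family of reflexive hulls.
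\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
For an odd integer $c_3\le 1$, let
\[
M_{c_3}=M^{\mathsf{st}}_{\BP^3}(2,-1,1,c_3)
\]
be the Gieseker--Maruyama moduli space of stable torsion-free sheaves on $\BP^3$ with rank 2 and Chern classes $(-1,1,c_3)$. Its closed points are easy to describe. If $[E]\in M_{c_3}$, then $E^{**}$ defines a point of $M_1$, and $E^{**}/E$ has finite length. So $M_{c_3}$ is in bijection with a relative Quot scheme of points over $M_1$.

Comparing the scheme structures is harder. Double duals need not commute with base change, and $M_{c_3}$ is not known beforehand to be reduced. One therefore has to construct a flat family of reflexive hulls over an arbitrary base. Almeida, Bignami, Jardim and Ricolfi \cite{ABJR} did this by determining the moduli space of Bridgeland semistable objects on the DT/PT wall. The purpose of this paper is to do it by restricting the sheaves to lines.

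\subsection{Main results}
We give a new proof of the following statement, which is \cite[Thm.~A]{ABJR}.

\begin{thm}\label{main}
Fix $n\ge0$ and put $c_3=1-2n$. Then $M_{c_3}$ is a fine moduli space. Writing $N\subset M_1$ for the open locus of reflexive sheaves, one has the following.
\begin{enumerate}
\item[(1)] $N=M_1$, and this scheme is isomorphic to $\BP^3$.
\item[(2)] If $\SR$ is the universal sheaf on $\BP^3\times N$, then taking kernels defines an isomorphism of schemes
\[
\Quot_{\BP^3\times N/N}(\SR,n)\xrightarrow{\ \sim\ }M_{c_3}.
\]
\item[(3)] The resulting morphism $\pi\colon M_{c_3}\to N$, $[E]\mapsto[E^{**}]$, is Zariski locally trivial. Hence it is flat, its fibres $\Quot_{\BP^3}(R,n)$ are pairwise isomorphic, and $M_{c_3}$ is irreducible precisely when any one of them is.
\item[(4)] $M_{c_3}$ is connected.
\end{enumerate}
\end{thm}

Parts (1) and (2) follow from Theorem \ref{thm:represents}. Part (3) is Proposition \ref{prop:trivial}, and Part (4) is Proposition \ref{prop:connected}.

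The substance is in Part (2), whose proof goes as follows. Write $\Omega=\Omega^1_{\BP^3}$. The reflexive hulls in question are the kernels of the nonzero maps $\Omega(1)\to\OO$. Let $\SE$ be a flat family of sheaves in $M_{c_3}$ over a scheme $S$.
\begin{enumerate}
\item[(a)] On a line $\ell$ missing the finitely many singular points of $\SE_s$, one has $\SE_s|_\ell\cong\OO_\ell\oplus\OO_\ell(-1)$. The spaces $\Hom(\SE_s|_\ell,\Omega_\ell(1))$ thus form a line bundle on an open subset of $G\times S$, where $G$ is the Grassmannian of lines.
\item[(b)] This line bundle extends to $G\times S$ as the determinant of a perfect complex, and it follows that it comes from $S$. This yields an embedding of $\SE$, up to a twist from $S$, in $\Omega(1)_S$.
\item[(c)] The cokernel is flat of rank 1. Mapping it to its determinant gives a family of maps $\Omega(1)\to\OO$, whose kernel is the required family of hulls.
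\end{enumerate}
Both constructions come with a uniqueness statement, so the Quot scheme represents the moduli functor.

\subsection{Related work}
The proof of Part (2) in \cite[Sec.~6 and App.~A]{ABJR}, where the statement is credited to a suggestion of Kool, is the only earlier one that we know. It maps $M_{c_3}$ to the good moduli space of a stack of Bridgeland semistable objects. It then identifies that space with $N\times\Sym^n(\BP^3)$, by computing Kuranishi relations and invariants of Ext-quivers, and descends a universal complex over an open subset. None of these steps is needed here, and we use no result of \cite{ABJR}. On the other hand, we do not recover the description of that good moduli space, and we do not revisit \cite[Thms.~B and C]{ABJR}, which concern the smoothable component and the cases $n\le2$.

The classification of the reflexive hulls is due to Hartshorne \cite[Sec.~9]{Har}, and the isomorphism $M_1\cong\BP^3$ is also part of a theorem of Schmidt \cite[Thm.~1.1]{Sch}. A description through sections of $T_{\BP^3}(-1)$, dual to the one we use, is attributed to Kuznetsov in \cite[Rem.~2.10]{Huh}. The relation with Quot schemes at the level of closed points appears in the work of Gholampour--Kool--Young \cite{GKY}. We reprove what we need of these results in Lemma \ref{lem:points}.

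Our two tools are classical. The use of a determinant to extend a line bundle is Koll\'ar's argument for families of rank 1 sheaves \cite[Lemma 6.13]{Kol}; see also \cite[Lemma B.5.6]{KPS}. Passing to the Grassmannian of lines is the ``standard construction'' of \cite[Ch.~I, Sec.~3]{OSS}. Our contribution is to combine them: on the Grassmannian, the rank 2 problem becomes a rank 1 problem. For Parts (3) and (4) we follow the same ideas as \cite{ABJR}, namely homogeneity and an induction that adds one point at a time (compare \cite{EL}).

\subsection{Organisation of contents}
Section \ref{sec:background} recalls standard facts on flat families and proves the determinant lemma. Section \ref{sec:sheaves} describes the closed points of $M_{c_3}$. Section \ref{sec:proof} contains the proof of Theorem \ref{main}.

\begin{conventions}
Schemes are of finite type over $\BC$, points are closed unless stated otherwise, and sheaves are coherent. We write $X_S=X\times S$, and $F_S$ for the pullback to $X_S$ of a sheaf $F$ on $X$. Pullbacks of line bundles on $S$ are left implicit. A subscript $s$ denotes restriction to the fibre over $s\in S$. Throughout, $n\ge0$ and $c_3=1-2n$.
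\end{conventions}

\section{Background material}\label{sec:background}

By a \emph{family} over $S$ we mean an $S$-flat sheaf $\SE$ on $\BP^3_S$ with $[\SE_s]\in M_{c_3}$ for all $s$. Families $\SE$ and $\SE'$ are \emph{equivalent} if $\SE'\cong\SE\otimes L$ for a line bundle $L$ on $S$. The scheme $M_{c_3}$ corepresents the functor $\mathcal M_{c_3}$ of equivalence classes of families \cite[Thm.~4.3.4]{HL}. As rank and degree are coprime, Gieseker stability, slope stability and slope semistability agree.

Let $X$ be a smooth projective variety. Call an open subset $U\subset X_S$ \emph{big} if $X\setminus U_s$ has codimension at least 2 in $X$ for every $s$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Let $\SB$ be an $S$-flat sheaf on $X_S$. A map $\SA\to\SB$ is injective on every fibre if and only if it is injective with $S$-flat cokernel \cite[Thm.~22.5]{Mat}. The sheaf $\SB$ is locally free at $(x,s)$ if and only if $\SB_s$ is locally free at $x$ \cite[Lemma 2.1.7]{HL}.
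\item[(F2)] An $S$-flat sheaf on $X_S$ is a perfect complex \cite[Prop.~2.1.10]{HL}. Derived direct image along a smooth projective morphism preserves perfect complexes \cite[Exp.~III, Sec.~4]{SGA}. A perfect complex $K$ has a determinant line bundle $\det K$, compatible with restriction to open subsets, and $\det K\cong\SL$ if $K$ is quasi-isomorphic to a line bundle $\SL$ in degree 0 \cite{KM}.
\item[(F3)] If $j\colon U\hookrightarrow X_S$ is big and $\SB$ is locally free on $X_S$, then $\SB=j_*(\SB|_U)$, since $\OO_{X_S}$ has depth at least 2 at all points outside $U$, closed or not; see \cite[Prop.~3.5]{HK}. Hence $\Hom(\SA,\SB)=\Hom(\SA|_U,\SB|_U)$ for every sheaf $\SA$.
\end{enumerate}

The following form of the determinant argument will be applied twice.

\begin{lemma}\label{lem:det}
Assume $\HH^1(X,\OO_X)=0$, and let $U\subset X_S$ be big. Let $\SL$ be a line bundle on $U$ such that
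\begin{enumerate}
\item[(i)] $\SL$ is quasi-isomorphic to the restriction of a perfect complex $K$ on $X_S$, and
\item[(ii)] $\SL|_{U_s}$ is trivial for every $s\in S$.
\end{enumerate}
Then $\SL$ is the pullback of a line bundle on $S$. Moreover, $\Hom_U(L',L'')=\Hom_S(L',L'')$ for all line bundles $L',L''$ on $S$.
\end{lemma}

\begin{proof}
The line bundle $D=\det K$ extends $\SL$ to $X_S$. Each $D_s$ is trivial outside codimension 2 on the smooth variety $X$, hence trivial. Thus $h^0(D_s)=1$ and $h^1(D_s)=0$. By cohomology and base change, $L=\pr_{S*}D$ is a line bundle whose formation commutes with base change. The evaluation map $\pr_S^*L\to D$ is then an isomorphism on every fibre, so it is an isomorphism. The last assertion follows from (F3) and $\pr_{S*}\OO_{X_S}=\OO_S$.
\end{proof}

\begin{remark}
Condition (i) is what allows $S$ to be nonreduced. For example, $\HH^1(\BP^2\setminus\{x\},\OO)\neq0$, so over the dual numbers there are line bundles that satisfy (ii) and do not come from the base.
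\end{remark}

\section{Stable rank 2 sheaves with \texorpdfstring{$c_1=-1$ and $c_2=1$}{c1=-1 and c2=1}}\label{sec:sheaves}

\subsection{Construction of the reflexive sheaves}\label{sec:construction}
Regard $\BP^3$ as the space of one-dimensional subspaces of $V=\BC^4$. The Euler sequence
\[
0\to\Omega(1)\to V^*\otimes\OO\to\OO(1)\to0
\]
gives $\HH^0(\Omega(1))=0$ and $\Hom(\Omega(1),\OO)=V$. For $p=[v]\in\BP^3$, the map $v\colon\Omega(1)\to\OO$ has image the ideal sheaf $\SI_p$. Set
\begin{equation}\label{eq:Rp}
R_p=\ker\bigl(v\colon\Omega(1)\to\OO\bigr)=\ker\bigl(p^\perp\otimes\OO\to\OO(1)\bigr),
\end{equation}
where $p^\perp\subset V^*$ is the space of linear forms vanishing at $p$. This is a reflexive sheaf of rank 2. It is a subbundle of $\Omega(1)$ away from $p$. It is not locally free at $p$, where $\SI_p$ has projective dimension 2.

If $\ell$ is a line not containing $p$, then $p^\perp$ has a basis consisting of one form vanishing on $\ell$ and two forms restricting to coordinates on $\ell$. Therefore
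\begin{equation}\label{eq:splitting}
R_p|_\ell\cong\OO_\ell\oplus\OO_\ell(-1).
\end{equation}

Let $B$ be a second copy of $\BP^3$, parametrising the point $p$. For a line bundle $L$ on $S$ we have $\Hom(\Omega(1)_S,L)=\HH^0(S,V\otimes L)$. A morphism $\delta\colon S\to B$ is thus the same as an isomorphism class of pairs
\begin{equation}\label{eq:pairs}
(L,\ v\colon\Omega(1)_S\to L)\qquad\text{with $v_s\neq0$ for all $s\in S$}.
\end{equation}
The cokernel of $v$ is a line bundle on the graph of $\delta$, so it is $S$-flat. Hence the image of $v$ and the sheaf $\SR_\delta=\ker v$ are $S$-flat, and their formation commutes with base change. In particular $\SR_\delta=(\id\times\delta)^*\SR$, where $\SR=\SR_{\id_B}$ is a $B$-flat sheaf with fibres $R_p$. We shall see that $\SR$ is the universal sheaf of Theorem \ref{main}.

\subsection{The closed points of the moduli space}
The next lemma is known, cf.~\cite[Sec.~9]{Har} and \cite{GKY}. We include a proof for completeness.

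\begin{lemma}\label{lem:points}
Up to isomorphism, the sheaves parametrised by $M_{c_3}$ are exactly the subsheaves $E\subset R_p$, for $p\in\BP^3$, such that $R_p/E$ has finite length $n$.
\end{lemma}

\begin{proof}
Such a subsheaf has $\ch(E)=(2,-1,-\frac12,\frac56-n)$, that is, Chern classes $(-1,1,1-2n)$. It is stable because $\HH^0(\Omega(1))=0$ forces every rank 1 subsheaf of $\Omega(1)$ to have degree at most $-1$.

Conversely, let $[E]\in M_{c_3}$ and $R=E^{**}$. Then $R$ is stable, $c_1(R)=-1$ and $c_2(R)=1-d$, where $d\ge0$ is the degree of the 1-cycle of $R/E$. As $R$ is reflexive of rank 2, we have $R^*\cong R(1)$ and $c_3(R)\ge0$ \cite[Props.~1.10 and 2.6]{Har}.

By a theorem of Maruyama \cite{Mar}, a slope semistable rank 2 sheaf on $\BP^3$ remains slope semistable on a general plane $H$. So the vector bundle $R_H=R|_H$ has $\HH^0(R_H)=0$, and by Serre duality $\HH^2(R_H(k))=0$ for $k\ge-2$. Riemann--Roch gives
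\[
\chi(R_H(k))=(k+1)^2-c_2(R).
\]
For $k=0$ this reads $-h^1(R_H)=d$, so both sides vanish. Thus $R/E$ has finite length, and $R_H$ is 1-regular in the sense of Castelnuovo--Mumford. In particular $\HH^1(R_H(k))=0$ for $k\ge0$.

The sequences $0\to R(k-1)\to R(k)\to R_H(k)\to0$ and Serre vanishing now give $\HH^2(R(k))=0$ for $k\ge-1$ and $\HH^3(R(k))=0$ for $k\ge-2$. Since $\HH^0(R)=0$, Riemann--Roch yields
\[
h^1(R)=-\chi(R)=\tfrac12\bigl(1-c_3(R)\bigr)\le\tfrac12.
\]
Hence $h^1(R)=\chi(R)=0$, and $R$ is 1-regular. So $R(1)$ is generated by $\chi(R)+\chi(R_H(1))=3$ sections. The kernel of $\OO^{\oplus3}\to R(1)$ is reflexive of rank 1 and degree $-1$, which gives an exact sequence
\[
0\to\OO(-1)\to\OO^{\oplus3}\to R(1)\to0.
\]
The three linear forms in the first map are independent, because $R$ is indecomposable. They span $p^\perp$ for some point $p$, and dualising gives $R\cong R(1)^*\cong R_p$ by \eqref{eq:Rp}. Finally, $R/E$ has length $\chi(R)-\chi(E)=n$.
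\end{proof}

For $E\subset R_p$ as in the lemma we have $E^{**}=R_p$. Thus $E$ is locally free precisely outside the finite set $\{p\}\cup\operatorname{Supp}(R_p/E)$, and there it coincides with $R_p$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Embedding a family in \texorpdfstring{$\Omega(1)$}{Omega(1)}}
Let $G$ be the Grassmannian of lines in $\BP^3$, and consider the incidence variety
\[
\BP^3\xleftarrow{\ \sigma\ }\BF=\{(x,\ell)\mid x\in\ell\}\xrightarrow{\ \tau\ }G.
\]
We use the same letters for the products of these smooth projective morphisms with $\id_S$. Put $\Lambda=\Omega_{\BF/G}\otimes\sigma^*\OO(1)$. The map $\sigma$ is the projective bundle of tangent directions of $\BP^3$, and the natural surjection $\sigma^*\Omega(1)\to\Lambda$ is its tautological quotient. Hence
\begin{equation}\label{eq:push}
\sigma_*\Lambda_S=\Omega(1)_S.
\end{equation}
On the fibre $\ell$ of $\tau$, this surjection is the one in the twisted conormal sequence
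\begin{equation}\label{eq:conormal}
0\to\OO_\ell^{\oplus2}\to\Omega(1)|_\ell\to\Omega_\ell(1)\cong\OO_\ell(-1)\to0.
\end{equation}

The following is the key step.

\begin{prop}\label{prop:embed}
Let $\SE$ be a family over $S$. There is exactly one subsheaf $\SK\subset\Omega(1)_S$ that is equivalent to $\SE$ and has $S$-flat quotient.
\end{prop}

\begin{proof}
For each $s\in S$, Lemma \ref{lem:points} provides an embedding $e_s\colon\SE_s\hookrightarrow R_{p(s)}\subset\Omega(1)$. Nothing is assumed about its dependence on $s$.

\smallskip\noindent
\textbf{Step 1: a line bundle on the space of lines.}
Let $Z\subset\BP^3_S$ be the closed set where $\SE$ is not locally free. By (F1), each $Z_s$ is finite and contains $p(s)$, and $\SE_s=R_{p(s)}$ outside $Z_s$. Consider the open set
\[
U=G_S\setminus\tau(\sigma^{-1}Z),
\]
whose fibre $U_s$ consists of the lines missing $Z_s$. The lines through a point form a plane in the fourfold $G$. So $U\subset G_S$ and $\tau^{-1}U\subset\BF_S$ are big.

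By (F2), the complex
\[
K=\RR\tau_*\RR\lHom(\sigma^*\SE,\Lambda_S)
\]
is perfect on all of $G_S$. Over $U$, it is the derived direct image of a vector bundle, which restricts to $\OO_\ell(-1)\oplus\OO_\ell$ on each fibre of $\tau$ by \eqref{eq:splitting}. By cohomology and base change, $K|_U$ is therefore a line bundle
\[
\SL=\tau_*\lHom(\sigma^*\SE,\Lambda_S)|_U
\]
in degree 0, whose formation commutes with base change. Its fibre at $(\ell,s)$ is $\Hom(\SE_s|_\ell,\Omega_\ell(1))$.

\smallskip\noindent
\textbf{Step 2: $\SL$ comes from $S$.}
Composing $\sigma^*e_s$ with $\sigma^*\Omega(1)\to\Lambda$ gives a section of $\SL|_{U_s}$. Suppose it vanishes at $\ell$. Then the rank 2 subbundle $R_{p(s)}|_\ell\subset\Omega(1)|_\ell$ is contained in, and so equal to, the subbundle $\OO_\ell^{\oplus2}$ of \eqref{eq:conormal}. This contradicts \eqref{eq:splitting}. Thus $\SL|_{U_s}$ is trivial. Since $\HH^1(G,\OO_G)=0$, Lemma \ref{lem:det} shows that $\SL$ is the pullback of a line bundle $L$ on $S$.

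\smallskip\noindent
\textbf{Step 3: the embedding.}
For every line bundle $L'$ on $S$ we obtain
\begin{align*}
\Hom_{\BP^3_S}(\SE\otimes L',\Omega(1)_S)
&=\Hom_{\BF_S}(\sigma^*\SE\otimes L',\Lambda_S) &&\text{by \eqref{eq:push}}\\
&=\Hom_{\tau^{-1}U}(\sigma^*\SE\otimes L',\Lambda_S) &&\text{by (F3)}\\
&=\Hom_U(L',\SL) &&\text{by adjunction}\\
&=\Hom_S(L',L) &&\text{by Lemma \ref{lem:det}.}
\end{align*}
These identifications are natural in $L'$. They also hold over each point $s\in S$, compatibly with restriction, because $\SL$ commutes with base change.

Let $\iota\colon\SE\otimes L\to\Omega(1)_S$ correspond to $\id_L$. Then $\iota_s$ spans $\Hom(\SE_s,\Omega(1))\cong\BC$, so it is a nonzero multiple of the injection $e_s$. By (F1), $\iota$ is injective with $S$-flat cokernel, and we take $\SK$ to be its image.

Any other subsheaf as in the statement is the image of a fibrewise injective map $\iota'\colon\SE\otimes L'\to\Omega(1)_S$. By naturality, $\iota'=\iota\circ(\id_\SE\otimes\phi)$ for some $\phi\colon L'\to L$. Since no $\iota'_s$ is zero, $\phi$ vanishes nowhere. So $\phi$ is an isomorphism, and $\iota'$ has image $\SK$.
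\end{proof}

\subsection{The isomorphism with the relative Quot scheme}
A second application of Lemma \ref{lem:det} produces the family of hulls.

\begin{prop}\label{prop:hull}
Let $\SK\subset\Omega(1)_S$ be a family such that $\SC=\Omega(1)_S/\SK$ is $S$-flat. There is exactly one morphism $\delta\colon S\to B$ with $\SK\subset\SR_\delta$. The quotient $\SR_\delta/\SK$ is $S$-flat, with fibres of length $n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:points} and the uniqueness in Proposition \ref{prop:embed}, applied over a point, each $\SK_s\subset\Omega(1)$ is a subsheaf of colength $n$ in some $R_{p(s)}$. Let $U\subset\BP^3_S$ be the big open set where $\SK$ is locally free. On $U_s$ we have
\[
\SC_s=\Omega(1)/R_{p(s)}\cong\OO.
\]
So $\SC|_U$ is a fibrewise trivial line bundle by (F1), and $\SC$ is perfect by (F2). By Lemma \ref{lem:det}, $\SC|_U$ is the pullback of a line bundle $L$ on $S$. Using (F3), for every line bundle $L'$ on $S$ we get
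\[
\Hom_{\BP^3_S}(\SC,L')=\Hom_U(L,L')=\Hom_S(L,L'),
\]
naturally in $L'$ and compatibly with restriction to points of $S$.

Let $\delta$ correspond to a pair $(L',v)$ as in \eqref{eq:pairs}. Then $\SK\subset\SR_\delta$ means that $v$ factors through $\SC$. Such pairs therefore correspond to nowhere vanishing maps $L\to L'$, that is, to isomorphisms. They form exactly one isomorphism class, so $\delta$ exists and is unique.

The map $\SK\to\SR_\delta$ is fibrewise injective, since its composite with $\SR_\delta\to\Omega(1)_S$ is. Its cokernel is $S$-flat by (F1). The fibres of the cokernel have Chern character $(0,0,0,n)$, so they have length $n$.
\end{proof}

\begin{theorem}\label{thm:represents}
The scheme $\Quot_{\BP^3\times B/B}(\SR,n)$, equipped with its universal kernel, represents the functor $\mathcal M_{c_3}$.
\end{theorem}

\begin{proof}
An $S$-point of the Quot scheme is a pair $(\delta,\SK)$, where $\delta\colon S\to B$ is a morphism and $\SK\subset\SR_\delta$ has $S$-flat quotient with fibres of length $n$. The sheaf $\SK$ is then $S$-flat, and it is a family by Lemma \ref{lem:points}. Moreover $\Omega(1)_S/\SK$ is $S$-flat, being an extension of $\Omega(1)_S/\SR_\delta$ by $\SR_\delta/\SK$.

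By Proposition \ref{prop:embed}, each class in $\mathcal M_{c_3}(S)$ is represented by exactly one subsheaf $\SK\subset\Omega(1)_S$ with flat quotient. By Proposition \ref{prop:hull}, this subsheaf belongs to exactly one pair $(\delta,\SK)$. So the natural map $(\delta,\SK)\mapsto[\SK]$ is bijective for every $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
A scheme that represents a functor also corepresents it. Hence $M_{c_3}$ is fine, and taking kernels gives an isomorphism $\Quot_{\BP^3\times B/B}(\SR,n)\cong M_{c_3}$. For $n=0$ this says that $M_1\cong B=\BP^3$, with universal sheaf $\SR$. Every $R_p$ is reflexive, so $N=M_1$. This proves (1), and (2) follows on replacing $B$ by $N$. Any other universal sheaf differs from $\SR$ by a line bundle on $N$, which does not affect the Quot scheme.
\end{proof}

\subsection{Local triviality and connectedness}
From now on we identify $N$ with $B$, and $\pi\colon M_{c_3}\to N$ with the structure morphism of the Quot scheme.

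\begin{prop}\label{prop:trivial}
The morphism $\pi$ is Zariski locally trivial, and in particular flat. Its fibres are pairwise isomorphic, and $M_{c_3}$ is irreducible if and only if they are.
\end{prop}

\begin{proof}
Let $v_0,\dots,v_3$ be a basis of $V$, with dual basis $x_0,\dots,x_3$. Identify the chart $B_i=\{x_i\ne0\}$ with $\{v\in V\mid x_i(v)=1\}$. For $v\in B_i$, let $g_v\in\GL(V)$ send $v_i$ to $v$ and fix the other basis vectors. Then $g(x,v)=(g_vx,v)$ is an automorphism of $\BP^3\times B_i$ over $B_i$. Since the Euler sequence is $\GL(V)$-equivariant, $g$ pulls back the map $v\colon\Omega(1)_{B_i}\to\OO$ to the constant map $v_i$. So $g^*\SR\cong(R_{[v_i]})_{B_i}$, and
\[
\pi^{-1}(B_i)\cong B_i\times\Quot_{\BP^3}(R_{[v_i]},n)
\]
over $B_i$. The four charts have a common point, so all fibres are isomorphic. They are nonempty, since $R_p$ has quotients of every finite length.

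If the fibre is irreducible, then the sets $\pi^{-1}(B_i)$ are irreducible open subsets that cover $M_{c_3}$ and meet each other, so $M_{c_3}$ is irreducible. Conversely, if $M_{c_3}$ is irreducible, then so is $\pi^{-1}(B_0)$, which surjects onto the fibre.
\end{proof}

\begin{prop}\label{prop:connected}
The scheme $M_{c_3}$ is connected.
\end{prop}

\begin{proof}
We argue by induction on $n$, starting from $M_1\cong\BP^3$. Suppose $M_{c_3}$ is connected, let $\SE$ be its universal sheaf, and put $Y=\Proj\Sym\SE$. The morphism $Y\to\BP^3\times M_{c_3}$ is proper, and its fibres are nonempty projective spaces. So $Y$ is connected.

On $\BP^3\times Y$, the pullback of the family $\SE$ surjects onto the line bundle $\OO_Y(1)$, placed on the graph of $Y\to\BP^3$. The kernel is $Y$-flat, and its fibres run through all colength 1 subsheaves of the sheaves in $M_{c_3}$. By Lemma \ref{lem:points}, it defines a morphism $Y\to M_{c_3-2}$.

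This morphism is surjective. Indeed, if $E'\subset R_p$ has colength $n+1$, the preimage $E\subset R_p$ of a length 1 subsheaf of $R_p/E'$ has colength $n$, and $E'$ has colength 1 in $E$. Hence $M_{c_3-2}$ is connected.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
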